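# Dynamics from geometry: an exact criterion for phase-coherent and noncoherent chaos from unlabelled recurrence networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Recurrence network measures differ statistically between phase-coherent and noncoherent chaos, but a network criterion that decides between the two regimes has been missing. We construct one and prove that it works. We consider analytic flows in three dimensions with a chaotic Sinai–Ruelle–Bowen measure, under a nondegeneracy condition that holds whenever the flow is mixing. The data are one binary recurrence network of $N$ states, taken at a fixed sampling step, with all coordinates and time labels removed. We show that this graph determines the temporal successor of all but $o(N)$ vertices, up to one global time reversal. We then define a graph invariant without tuning parameters. It tends to zero for noncoherent chaos and stays bounded away from zero for phase-coherent chaos sampled more than twice per revolution. No mixing rate is required.

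---

**A recurrence network links the observed states of a system that are close in phase space. Its structure does not change when the observations are shuffled, so it is usually taken to describe the shape of an attractor and not the motion on it. We show that for chaotic flows the motion is still present. The network fixes the relative positions of states far more finely than their mutual spacing. At this resolution, any smooth rule that links the states, other than an iterate of the true dynamics, would compress the orbit below its entropy. The graph therefore contains the dynamics, including whether the oscillation has a phase.**

## I. Introduction

Some chaotic oscillators admit a phase that grows steadily along every trajectory, and others do not. They are called phase-coherent (PC) and noncoherent (NPC). Telling them apart from data is difficult because the usual diagnostics need a phase as input.

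Zou, Donner and Kurths [1] approached this problem through recurrence networks (RNs). For sampled states $x_0,\dots,x_{N-1}$, the RN $\mathcal G_N(\varepsilon)$ joins $i\ne j$ when $|x_i-x_j|\le\varepsilon$. In simulations of the Rössler system, they found that transitivity and the distributions of local clustering and betweenness differ significantly between the two regimes. They also noted that none of these characteristics gives an unequivocal verdict, and they left the search for a structural criterion open.

There is an apparent obstacle. Graph invariants ignore the vertex labels, and RNs are consequently regarded as purely geometric objects [1–3]. Existing reconstruction results use more information or recover less:

- Trajectories can be rebuilt from recurrence matrices [4,5], and recurrences determine a system up to topological conjugacy under a separation condition [6]. The dynamics is read from the time labels.
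- Positions can be recovered from unlabelled random geometric graphs [7,8]. The points are independent, so there is no order to recover.
- Equations can be fitted to data without time labels [9], and invariant measures in delay coordinates identify a system up to conjugacy [10]. These methods use coordinates, together with information on observation times or delays.

Here we use only the isomorphism class of one binary graph. To our knowledge, recovery of the dynamics from this information has not been proved before. Section II gives the setting, and Sec. III defines the coherence index and states the results. Sections IV–VI contain the proofs, and Sec. VII discusses examples.

## II. Methods

### A. Chaotic flows and phase coherence

Let $\varphi_t$ be the flow of a real-analytic vector field $V$ on $\mathbb R^3$. Let $\mu$ be an invariant probability measure with compact support $\Lambda$. Fix a sampling step $\Delta t$, and put $f=\varphi_{\Delta t}$ and $x_i=f^i(x_0)$. Distances are Euclidean, and $B(z,\varepsilon)$ is the closed ball. We assume:

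**(H1)** The measure $\mu$ is ergodic for $f$, its largest Lyapunov exponent $\lambda$ is positive, and it is a Sinai–Ruelle–Bowen (SRB) measure. That is, its conditional measures on the unstable manifolds $W^u(x)$ of $f$ are absolutely continuous.

**(H2)** For $\mu$-almost every $x$, none of the curves $\varphi_tW^u(x)$ lies on a sphere.

Every mixing SRB flow with $\lambda>0$ satisfies both conditions for every $\Delta t$ (Sec. VII).

We call the flow **PC** if there is a continuous phase $\theta:\Lambda\to\mathbb R/2\pi\mathbb Z$ that increases strictly along every orbit, and **NPC** otherwise. This is the coordinate-free notion behind the theory of global cross-sections [11]. The sampling *resolves* the phase if $\theta$ can be chosen to advance by less than $\pi$ in each step. For a PC flow this holds for all small $\Delta t$.

Thresholds are taken from a fixed compact interval $I\subset(0,\tfrac12\operatorname{diam}\Lambda)$. Throughout,
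$$\delta=(\log N)^4/N .$$

### B. Smooth models of a network

For $N$ points $y_v\in\mathbb R^3$ and $z,z'\in\mathbb R^3$, let $H_y(z,z')$ be the fraction of the points that lie in exactly one of $B(z,1)$ and $B(z',1)$. Put
$$a_y(v)=\sup_{r>0}\frac1{Nr}\#\{v':\ \big||y_v-y_{v'}|-1\big|\le r\}.$$
The triangle inequality gives
$$H_y(z,y_v)\le a_y(v)\,|z-y_v| .\tag{1}$$

An **$M$-model** of a graph on $N$ vertices is an ordering of the vertices, with successor map $\sigma$, together with points $y_v\in[-M,M]^3$ such that:

- **(M1)** Distinct vertices $v,v'$ are adjacent exactly when $|y_v-y_{v'}|\le1$.
- **(M2)** $\min(|z-y_v|,1)\le M\,(H_y(z,y_v)+\delta)$ for all $v$ and all $z\in\mathbb R^3$.
- **(M3)** $N^{-1}\sum_v a_y(v)^{1/2}\le M$.
- **(M4)** There are maps $g,\bar g:\mathbb R^3\to\mathbb R^3$, with all partial derivatives of orders $0$ to $4$ bounded by $M$, such that $g(y_v)=y_{\sigma(v)}$ and $\bar g(y_{\sigma(v)})=y_v$ for every vertex but the last.

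Thus a model draws the graph as the RN of a smooth orbit, with neighborhoods that resolve positions. The set of models depends only on the abstract graph.

A threshold $\varepsilon$ is **$M$-regular** if the rescaled sample $X_i=x_i/\varepsilon$ satisfies (M3). Most thresholds are regular. Indeed, $a_X(i)$ is $2\varepsilon$ times the Hardy–Littlewood maximal function, at $\varepsilon$, of the empirical distribution of distances from $x_i$. The weak $(1,1)$ inequality gives $\int_Ia_X(i)^{1/2}\,d\varepsilon\le C_I$, where $C_I$ depends only on $I$. By Markov's inequality, for every sample,
$$\operatorname{Leb}\{\varepsilon\in I:\ \varepsilon\text{ is not $M$-regular}\}\le C_I/M.\tag{2}$$

### C. Ergodic properties

The flow direction has exponent zero, and Ruelle's inequality [12] for $f^{-1}$ forces a negative exponent. Hence $\lambda$ is the only positive exponent. The curves $W^u(x)$ are analytic, since the graph transform that constructs them applies to the holomorphic extension of $f$. Almost every orbit is dense in $\Lambda$, so $\Lambda$ is connected. We use two published results.

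**(F1)** [13,14] The entropy of $f$ equals $\lambda$. There is a measurable partition $\xi$ such that $f^{-1}\xi$ refines $\xi$, and almost every atom $\xi(x)$ is a bounded part of $W^u(x)$ containing an arc around $x$. Its conditional measure has a positive continuous density with respect to arc length, and $\operatorname{diam}f^{-k}\xi(x)\le C(x)e^{-k\lambda/2}$.

**(F2)** [15,16] For almost every $x$ and every $\alpha>0$ there is $\rho>0$ with the following property. The set of points that stay $\rho$-close to the orbit of $x$ at times $-k_1,\dots,k_2$ has measure at most $e^{-(\lambda-\alpha)(k_1+k_2)}$ for large $k_2$. Here $k_1$ is zero or asymptotically proportional to $k_2$.

We also need a standard growth estimate. Let $e^b>1$ be a Lipschitz constant of $f^{\pm1}$ on $\Lambda$. Let $\Pi(x)$ be the product of the singular values of $Df^n(x)$ that exceed one, and put $u=n^{-1}\log\Pi$.

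At small scales, $f^n$ stretches distances near $x$ by at most $2\Pi(x)$. It maps a grid cube containing $x$ into at most $C_0\Pi(x)$ cubes, where $C_0\ge2$ is an absolute constant. Given $\alpha>0$, Oseledets' theorem lets us choose $n$ so that
$$\int|u-\lambda|\,d\mu<\alpha,\qquad 2C_0\le e^{n\alpha}.\tag{3}$$

Cut a time interval into blocks of length $n$, leaving fewer than $n$ steps at each end. For the best of the $n$ offsets, the sum of $\log\Pi$ over the starting points of the blocks is at most the sum of $u$ over the interval. Hence, for $x,z\in\Lambda$,
$$|f^kz-f^kx|\le C_\alpha|z-x|\exp\sum_{i<k}\big(u(f^ix)+\alpha\big),\tag{4}$$
provided the right side is below a constant depending on $\alpha$.

**Lemma 1.** *Every set of Hausdorff dimension at most two is $\mu$-null.*

*Proof.* We follow Young's argument [16] and add the flow direction. Take a typical $x$, so that $V(x)\ne0$. For small $r$ put
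$$k_1=\Big\lfloor\frac{(1-\alpha)|\log r|}{b}\Big\rfloor,\qquad k_2=\Big\lfloor\frac{(1-\alpha)|\log r|}{\lambda+3\alpha}\Big\rfloor .$$
By (4) and the ergodic theorem, all points of $B(x,r)\cap\Lambda$ stay $o(1)$-close to the orbit of $x$ at times $-k_1,\dots,k_2$. The set in (F2) therefore contains at least $c/r$ disjoint translates of $B(x,r)\cap\Lambda$ along the flow. Thus
$$\mu(B(x,r))\le Cr\,e^{-(\lambda-\alpha)(k_1+k_2)}.$$
Letting $\alpha\to0$ shows that the lower pointwise dimension is at least $2+\lambda/b$. The mass distribution principle completes the proof. ∎

## III. Quantifying phase coherence from the network alone

For a graph $\mathcal G$, define the **network coherence index**
$$\kappa(\mathcal G)=\sup\ \frac1M\,\min_v\ \operatorname{Im}\big(\overline{Z_v}\,Z_{\sigma(v)}\big).$$
The supremum runs over all integers $M\ge1$, all $M$-models of $\mathcal G$, and all complex numbers $Z_v$ with $|Z_v|\le1$ and $|Z_v-Z_{v'}|\le|y_v-y_{v'}|$. The minimum omits the last vertex. We set $\kappa=0$ if there is no model.

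The index is positive when some model has a planar image that turns around the origin in the same sense at every step. It is invariant under graph isomorphism.

Assume (H1) and (H2). There is a constant $M_0$ such that the following two theorems hold for $\mu$-almost every $x_0$, every $M\ge M_0$, and every sequence of $M$-regular thresholds $\varepsilon_N\in I$. We write $\mathcal G_N=\mathcal G_N(\varepsilon_N)$, and $N$ may run through any subsequence.

**Theorem 1 (recovery of the dynamics).**

*(a) For large $N$, the true order with the points $x_i/\varepsilon_N$ is an $M$-model of $\mathcal G_N$.*

*(b) There is $S<\infty$ such that, for any $M$-models of $\mathcal G_N$ with successor maps $\sigma_N$, there are integers $s_N$ with $1\le|s_N|\le S$ for which*
$$\#\{i:\sigma_N(i)\ne i+s_N\}=o(N),\qquad \max_i|x_{\sigma_N(i)}-f^{s_N}(x_i)|\to0 .$$

*(c) An explicit rule, which uses only $M$ and the unlabelled graph, selects models with $s_N=\pm1$ for all large $N$.*

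**Theorem 2 (criterion for phase coherence).**

*(a) If the flow is NPC, then $\kappa(\mathcal G_N)\to0$.*

*(b) If the flow is PC and the sampling resolves the phase, then $\kappa(\mathcal G_N)\ge\gamma/M$ for all large $N$. The constant $\gamma>0$ depends only on the flow, $\Delta t$ and $I$.*

By (2), regularity can be dropped if the threshold is drawn uniformly from $I$. Then $\kappa$ tends to zero in probability in case (a), and is bounded away from zero in probability in case (b).

Theorem 1 uses information that the invariant measure does not contain. The limit of the transitivity, for example, depends only on $\mu$ and $\varepsilon$, so it is the same for all sampling steps. The full graph recovers the map $\varphi_{\Delta t}$ itself.

## IV. Geometric perspective: the resolution of a network

### A. Orbits crossing a recurrence sphere

**Lemma 2.** *Let $z\in\Lambda$ and $\varepsilon\in I$, and let $\Omega\subset\Lambda$ be flow-invariant with full measure. Then $\Omega\cap\partial B(z,\varepsilon)$ contains four affinely independent points at which $V$ is transverse to the sphere.*

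*Proof.* A dense orbit visits both the inside and the outside of the sphere, so the sphere is not invariant. The points of tangency therefore form a proper analytic subset of the sphere, of dimension at most one.

Add to this set the intersection of the sphere with any given plane. The orbits in $\Lambda$ through the resulting set fill a set of dimension at most two, which is null by Lemma 1. Hence some dense orbit in $\Omega$ crosses the sphere transversally off the plane. Choose the four points successively. ∎

### B. Neighborhoods determine positions

Let $H^\varepsilon(z,z')$ be the fraction of $x_0,\dots,x_{N-1}$ lying in exactly one of $B(z,\varepsilon)$ and $B(z',\varepsilon)$.

**Lemma 3.** *There is $C$ such that, almost surely and for all large $N$,*
$$\min(|z-z'|,1)\le C\,(H^\varepsilon(z,z')+\delta)\qquad\text{for all }z\in\Lambda,\ z'\in\mathbb R^3,\ \varepsilon\in I.$$

*Proof.* Fix $z$ and $\varepsilon$. Let $w\in\Lambda$ be a transverse crossing point of $\partial B(z,\varepsilon)$, and let $O$ be an open ball around $w$. We first find $c>0$ such that, almost surely and for large $N$,
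$$\#\{i<N:\ x_i\in O,\ |x_i-\tilde z|\in J\}\ge cN|J|\tag{5}$$
whenever $|\tilde z-z|\le c$ and $J\subset[\varepsilon-c,\varepsilon+c]$ is an interval with $|J|\ge\delta$.

*Step 1: unstable arcs cross the sphere.* Let $O'$ be the concentric ball of half the radius. Near $w$, the signed time $\tau$ needed to reach the sphere is a smooth function.

For almost every $x$ near $w$, take a short arc around $x$ in $\xi(x)$. If $\tau$ were constant on this arc, analyticity would put the whole curve $\varphi_\tau W^u(x)$ on the sphere, contrary to (H2). So for some rational $t$, the image of the arc under $\varphi_t$ lies in $O'$ and joins the inside of the sphere to the outside.

One value of $t$ works on a set of positive measure. Replace $\xi$ by $\varphi_t\xi$, which also satisfies (F1). Distance from $\tilde z$ is 1-Lipschitz, so a crossing arc has length at least $|J|$ in
$$E=\{x\in O':|x-\tilde z|\in J\}.$$
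Consequently there are $c_1>0$ and a union $P$ of atoms, with $\mu(P)>0$, such that each atom in $P$ has two properties:

- Its image under $f^{-k}$ has diameter at most $c_1^{-1}e^{-k\lambda/2}$.
- It gives $E$ conditional measure at least $c_1|J|$, whenever $|\tilde z-z|\le c_1$ and $J\subset[\varepsilon-c_1,\varepsilon+c_1]$.

*Step 2: repeated trials.* Let $\mathcal A_k$ be the increasing $\sigma$-algebras generated by $f^{-k}\xi$. The times $k_1<k_2<\cdots$ at which $x_k\in P$ are stopping times. Put $L=\lceil\log^2N\rceil$, and fix $\tilde z$ and $J$ with $|J|=\delta/2$. Let $Y_j$ be the indicator of the event
$$\mu(x_{k_j}\in E\mid\mathcal A_{k_{j+L}})>0 .$$

Then $Y_j$ is $\mathcal A_{k_{j+L}}$-measurable, and it equals one almost surely when $x_{k_j}\in E$. Thus $\mu(Y_j=1\mid\mathcal A_{k_j})\ge c_1\delta/2$. Moreover, $\mathcal A_{k_{j+L}}$ confines $x_{k_j}$ to a set of diameter at most $c_1^{-1}e^{-L\lambda/2}=o(\delta)$. So $Y_j=1$ implies that $x_{k_j}$ is within $o(\delta)$ of $E$.

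Along each residue class modulo $L$, the $Y_j$ dominate independent trials with success probability $c_1\delta/2$. Apply Chernoff's inequality in each class, for $j\le\mu(P)N/2$. The total number of successes is at least $c_2N\delta$, except with probability at most $L\exp(-c_3\log^2N)$.

This bound remains summable in $N$ after a union over all $\tilde z$ and $J$ from grids of mesh $\delta/100$. By the ergodic theorem, these trials all occur before time $N$ when $N$ is large. Every interval of length $\delta$ contains a grid interval of length $\delta/2$ with margins $\delta/10$. The Borel–Cantelli lemma gives (5) for $|J|=\delta$, and subdivision gives it for longer intervals.

*Step 3: trilateration.* Take the four points of Lemma 2, and small balls $O_1,\dots,O_4$ around them. The affine function $w\mapsto|w-z'|^2-|w-\tilde z|^2$ has a gradient of length $2|z'-\tilde z|$. By affine independence, on some $O_a$ it has constant sign and modulus at least a constant times $|z'-\tilde z|$.

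On that ball, $|w-z'|-|w-\tilde z|$ has constant sign and modulus at least $r=c_4\min(|z'-\tilde z|,1)$. Let $\tilde\varepsilon$ be close to $\varepsilon$. If the sign is positive, the points of $O_a$ with $|w-\tilde z|\in(\tilde\varepsilon-r,\tilde\varepsilon)$ lie in $B(\tilde z,\tilde\varepsilon)$ but not in $B(z',\tilde\varepsilon)$. If it is negative, those with $|w-\tilde z|\in(\tilde\varepsilon,\tilde\varepsilon+r)$ lie in the second ball only.

For small $c_4$, (5) gives $H^{\tilde\varepsilon}(\tilde z,z')\ge cr$ whenever $r\ge\delta$. This proves the lemma near $(z,\varepsilon)$. Compactness of $\Lambda\times I$ completes the proof. ∎

*Proof of Theorem 1(a).* Condition (M1) is the definition of the RN, (M2) is Lemma 3 after rescaling, and (M3) is regularity. For (M4), rescale $f^{\pm1}$ and cut them off outside a neighborhood of $\Lambda$. All bounds are uniform in $\varepsilon\in I$. ∎

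## V. Dynamic perspective: a false order compresses the orbit

### A. Models have short descriptions

Let $[x]$ denote the cube containing $x$ in a grid of mesh $\delta$.

**Lemma 4.** *For each $M$ there are deterministic families $\mathcal F_N$ of maps from grid cubes to $\mathbb R^3$, with $\log|\mathcal F_N|=o(N)$ and the following property. For each $A$ there is $K$ such that, for large $N$, if the true sample $X$ and $(\sigma,y)$ are both $M$-models of $\mathcal G_N$, then some $F,\bar F\in\mathcal F_N$ satisfy*
$$|F[x_i]-x_{\sigma(i)}|\le K\delta,\qquad|\bar F[x_{\sigma(i)}]-x_i|\le K\delta$$
*whenever $a_X$ and $a_y$ are at most $A$ at both $i$ and $\sigma(i)$.*

*Proof.* Let $\mathcal D$ be a lattice of mesh $\delta$ in $[-M-1,M+1]^3$. Draw $q=\lceil N/\log^2N\rceil$ landmark vertices independently and uniformly. Let $\hat H$ denote $H$ computed from the landmarks only.

Since $q\delta\ge\log^2N$, Chernoff's inequality and a union bound give a choice of landmarks for which
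$$H/2-\delta\le\hat H\le2H+\delta\tag{6}$$
in both configurations, for all pairs of lattice points or sample points.

The *pattern* of a point lists the landmarks within distance one of it. A vertex has the same pattern in both configurations, by (M1). Define $\Psi:\mathcal D\to\mathcal D$ by sending $z$ to the first lattice point whose $y$-pattern is closest to the $X$-pattern of $z$, in normalized Hamming distance.

Suppose that $|z-X_v|=O(\delta)$ and $a_X(v),a_y(v)\le A$. By (1) and (6), the $X$-pattern of $z$ is within $O(\delta)$ of the pattern of $v$. So is the $y$-pattern of the lattice point nearest to $y_v$, and hence so is the $y$-pattern of $\Psi z$. Now (6) and (M2) give $|\Psi z-y_v|=O(\delta)$. The implied constants depend only on $M$, $A$ and the initial error. Exchanging $X$ and $y$ gives a map $\Psi'$ in the other direction.

These two maps are determined by $2q$ subsets of $\mathcal D$ cut out by balls. Balls in $\mathbb R^3$ have Vapnik–Chervonenkis dimension four, so there are $O(|\mathcal D|^4)$ such subsets. The number of possible pairs $(\Psi,\Psi')$ is therefore $e^{O(q\log N)}=e^{o(N)}$.

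On the box, the maps allowed in (M4) have a uniform $\delta$-net of size $\exp O(\delta^{-3/4})=e^{o(N)}$ [17]. Finally, $\varepsilon$ is specified to accuracy $\delta$ by one of $O(1/\delta)$ values.

Let $F$ be the composition of rescaling, $\Psi$, a net approximation of $g$, $\Psi'$ and inverse rescaling, with rounding to $\mathcal D$ where needed. Define $\bar F$ in the same way from $\bar g$. Let $\mathcal F_N$ consist of all such compositions. ∎

### B. Long jumps in time are rare

The next proof combines the covering argument behind Ruelle's inequality [12] with a coding argument of the kind used by Ornstein and Weiss [18].

**Lemma 5.** *For all $M$, $K$ and $\eta>0$ there is $S$ such that, almost surely and for large $N$, the following cannot occur: for some $F\in\mathcal F_N$, some set $\mathcal J$ of at least $\eta N$ indices and some injection $p:\mathcal J\to\{0,\dots,N-1\}$,*
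$$p(j)<j-S,\qquad|F[x_{p(j)}]-x_j|\le K\delta\qquad(j\in\mathcal J).$$

*Proof.* We show that such an orbit has a description shorter than its entropy permits. Lengths of prefix-free descriptions are measured in nats, so that at most $e^\ell$ descriptions have length at most $\ell$.

Put $\beta=\lambda/(4b+\lambda)$. We choose $\alpha$ small in terms of $\eta$, then $u$ as in (3), and then $S$ large. By the ergodic theorem we may assume that
$$\sum_{k<N}|u(x_k)-\lambda|<\alpha N.\tag{7}$$

*Step 1: windows.* Set
$$T_1=\Big\lfloor\frac{\log N}{2b}\Big\rfloor,\qquad T_2=\Big\lfloor\frac{(1-\sqrt\alpha)\log N}{\lambda+2\sqrt\alpha}\Big\rfloor,\qquad T=T_1+T_2 .$$
For small $\alpha$ and large $N$ we have $\log N\le(1-\beta)\lambda T$.

Call $p(j)$ the *source* of $j$, and let $s_j=j-p(j)$. If $s_j\le T$, call $j$ *short* and put $t_j=\min(s_j,T_1)$. Otherwise call it *long* and put $t_j=T$. Its window is $(j-t_j,j]$, which has length at least $S$ and does not contain $p(j)$.

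Discard each long $j$ for which $\sum_{k=j-T}^{j-T_1-1}|u(x_k)-\lambda|>\sqrt\alpha\,T_2$. By (7), this removes at most $\sqrt\alpha N$ indices.

Process the remaining indices in decreasing order of $t_j$. Select $j$ if its window meets no previously selected window or source, and its source lies in no previously selected window. A selected window of length $t$ accounts for at most $4t$ indices:

- at most $2t$ whose windows meet it, including its own index;
- at most $t$ whose sources lie in it;
- at most $t$ whose windows contain its source.

For small $\alpha$, the selected windows therefore have total length $\Gamma\ge\eta N/5$. There are at most $N/S$ of them.

*Step 2: the description.* First record $F$ and $[x_0]$, at cost $o(N)$. Record the selected indices, at cost at most $\alpha N$ for large $S$.

Next record the type and lag $s_j$ of each selected index. A long lag costs $\log N+O(1)$. A short lag costs $2\log s_j+O(1)$, and it satisfies $s_j=O(t_j)$. For large $S$, both costs are at most $(1-\beta)\lambda t_j+O(1)$.

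Now proceed forward in time. Between windows, use the blocks of Sec. II C with the best offset. At the end of each block, name the current cube among those reachable from the cube at its start. By (3), a block starting at $x_k$ costs at most $n(u(x_k)+\alpha)$.

Also name the cubes of the selected sources and of the starting points $x_{j-t_j}$. Together with the offsets and incomplete blocks, this costs $O_\alpha(1)$ per window. At a window, pass directly to its end. The cube $[x_{p(j)}]$ is already known, so $F$ leaves only $O_K(1)$ choices for $[x_j]$.

By (7), the total length is at most
$$\lambda(N-\Gamma)+(1-\beta)\lambda\Gamma+3\alpha N+O_{\alpha,K}(N/S)+o(N).$$
For small $\alpha$ and large $S$ this is at most $(\lambda-2c)N$, where $c=\beta\lambda\eta/20$.

*Step 3: the description determines the orbit.* Two orbits with the same description are $O_\alpha(\delta)$-close outside the windows and at their ends. Going back at most $T_1$ steps from the end of a window, they are $O(\delta\sqrt N)$-close. During the first $T_2$ steps of a long window, (4) shows that they are $O_\alpha(\delta N^{1-\sqrt\alpha})$-close. They are therefore uniformly $o(1)$-close at all times $k<N$.

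Fix $\rho>0$. Consider the initial points that have such a description and whose set in (F2), for times $0,\dots,N-1$, has measure at most $e^{-(\lambda-c)N}$. They are covered by at most $e^{(\lambda-2c)N}$ of these sets, so they have measure at most $e^{-cN}$. The Borel–Cantelli lemma and (F2), applied to a sequence $\rho\to0$, finish the proof. ∎

By (M3), the fraction of vertices with $a_X>A$ or $a_y>A$ is at most $2M/\sqrt A$. Take $A$ large. Apply Lemma 5 to forward jumps with $p=\sigma^{-1}$ and $F$, and to backward jumps with $p=\sigma$ and $\bar F$. For every $\eta>0$ we obtain $S$ such that, for large $N$, every $M$-model satisfies
$$\#\{i:|\sigma(i)-i|>S\}\le\eta N.\tag{8}$$
Countably many values of $M$, $K$ and $\eta$ suffice, so one set of initial points of full measure serves for all of them.

## VI. The limit of large networks

It remains to exclude models that use different lags in different parts of the attractor. Take any sequence of $M$-models. We pass to subsequences freely.

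### A. The limiting change of coordinates

We may assume that $\varepsilon_N\to\varepsilon$, that $g_N\to g$ uniformly on the box, and that the sets $\{(x_i,y_i)\}$ converge in the Hausdorff metric. Put
$$d(z,z')=\mu\big(B(z,\varepsilon)\,\triangle\,B(z',\varepsilon)\big).$$
Spheres are null by Lemma 1, so $d$ is continuous. If $x_i\to z$ and $x_j\to z'$, then $H_y(y_i,y_j)=H_X(X_i,X_j)\to d(z,z')$.

By (M2), the limit set is therefore the graph of a continuous map $h:\Lambda\to\mathbb R^3$. We have $\max_i|y_i-h(x_i)|\to0$, and
$$\min(|hz-hz'|,1)\le M\,d(z,z'),\qquad\min(|z-z'|/\varepsilon,1)\le M\,d(z,z').\tag{9}$$

By (M1), distances below $\varepsilon$ are mapped to distances at most one, and distances above $\varepsilon$ to distances at least one. Following an orbit across a sphere gives, for $z,w\in\Lambda$,
$$|z-w|=\varepsilon,\quad\langle V(w),z-w\rangle\ne0\quad\Longrightarrow\quad|hz-hw|=1.\tag{10}$$

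For each large integer $A$, let $\Lambda_A$ be the Hausdorff limit of $\{x_i:a_X(i),a_y(i)\le A\}$, along a diagonal subsequence. Then $\mu(\Lambda_A)\ge1-2M/\sqrt A$. From (1) and (9),
$$C_A^{-1}|z-z'|\le|hz-hz'|\le C_A|z-z'|\qquad(z\in\Lambda_A,\ z'\in\Lambda).\tag{11}$$

The map $h$ is injective. Otherwise take $z\ne z'$ with $hz=hz'$. By (9), after possibly exchanging them, the set $\{w\in\Lambda:|w-z|<\varepsilon<|w-z'|\}$ has positive measure. Its image lies on the unit sphere around $hz$, which contradicts (11) and Lemma 1.

By (M4), $g$ maps $h(\Lambda)$ into itself. So $\Phi=h^{-1}gh$ is a continuous map of $\Lambda$, and
$$\max_i|x_{\sigma_N(i)}-\Phi(x_i)|\to0.\tag{12}$$
By (8), (12) and weak convergence of the empirical measures, the closed sets
$$E_s=\{x:\Phi(x)=f^s(x)\},\qquad s\in\mathbb Z\setminus\{0\},$$
cover $\Lambda$ up to a null set.

### B. The lag is constant

**Lemma 6.** *There is a single $s\ne0$ such that $\Phi=f^s$ on $\Lambda$.*

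*Proof.* *Step 1: $h$ is absolutely continuous along every dense orbit $\chi(t)$.* On a compact time interval define the measure
$$m(\mathcal N)=\int\#\{t\in\mathcal N:|\chi(t)-w|=\varepsilon\}\,d\mu(w).$$
A dense orbit lies on no sphere. By analyticity and compactness the integrand is uniformly bounded, so $m$ is finite. Also $d(\chi(t),\chi(t'))\le m([t,t'])$. By (9), it suffices to show that $m$ vanishes on Lebesgue-null sets $\mathcal N$.

Let $w$ have a dense orbit. The zero set of $(t,r)\mapsto|\chi(t)-\varphi_rw|^2-\varepsilon^2$ is a countable union of points and analytic arcs. The coordinate $t$ is nonconstant on each arc, since otherwise the orbit of $w$ would lie on a sphere. Hence the values of $r$ that correspond to some $t\in\mathcal N$ form a null set. Invariance of $\mu$ and Fubini's theorem give $m(\mathcal N)=0$.

In particular, $U(w)=\frac{d}{dt}h(\varphi_tw)|_{t=0}$ exists for almost every $w$.

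*Step 2: transverse crossings stay transverse.* Call $w$ *good* if $U(w)$ exists and $\langle U(w),hz-hw\rangle\ne0$ for every $z$ that satisfies the hypothesis of (10). We claim that almost every $w$ is good.

By the theorems of Lusin and Egorov, it suffices to work on a compact set $\Lambda'\subset\Lambda_A$ on which $U$ is continuous and $h(\varphi_tw)=hw+tU(w)+o(t)$ uniformly. Suppose that $w\in\Lambda'$ fails the condition for some $z$. By (10), $\nu=hz-hw$ is a unit vector.

Let $w'\in\Lambda'$ be at distance $\rho\to0$ from $w$. Its orbit crosses $\partial B(z,\varepsilon)$ transversally at a time $\tau=O(\rho)$. By (10), the point
$$h(\varphi_\tau w')=hw'+\tau U(w)+o(\rho)$$
lies on the unit sphere around $hz$, as does $hw$. Since $\langle U(w),\nu\rangle=0$, (11) gives
$$\langle hw'-hw,\nu\rangle=o(\rho)=o(|hw'-hw|).$$

Thus $h(\Lambda')$ is tangent to a plane at $hw$. The points at which a set is tangent to a plane are covered by countably many Lipschitz surfaces. (Group them by an approximate normal and by a scale below which the set avoids a cone around that normal.) By (11) and Lemma 1, their preimage is null.

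*Step 3: $\Phi$ maps an orbit to an orbit.* Choose $x$ with a dense orbit such that $\varphi_tx\in\bigcup_sE_s$ for almost every $t$. Put $\zeta(t)=\Phi(\varphi_tx)$. By Step 1, $h(\zeta(t))=g(h(\varphi_tx))$ is absolutely continuous.

Fix $t_0$ and put $z_0=\zeta(t_0)$. Apply Lemma 2 to the set of points whose orbits are good at almost all times. It gives transverse crossing points $w_1,w_2,w_3$ of $\partial B(z_0,\varepsilon)$ for which the vectors $w_a-z_0$ are linearly independent. The equations
$$|\varphi_{\tau_a(z)}w_a-z|=\varepsilon,\qquad\tau_a(z_0)=0,$$
define smooth coordinates $(\tau_1,\tau_2,\tau_3)$ near $z_0$.

Suppose that $z\in\Lambda$ is near $z_0$ and that $w=\varphi_{\tau_a(z)}w_a$ is good. For $z'\in\Lambda$ tending to $z$, put $\tau=\tau_a(z')-\tau_a(z)$. By (10),
$$|hz'-h(\varphi_\tau w)|=1,\qquad|hz-h(\varphi_\tau w)|=1-\tau\langle U(w),hz-hw\rangle+o(\tau).$$
Hence $|hz'-hz|\ge c|\tau|$ for some $c=c(z)>0$. In other words, $\tau_a\circ h^{-1}$ is pointwise Lipschitz at $hz$.

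Let $\mathcal N$ be a null set of times near $t_0$. Then $h(\zeta(\mathcal N))$ has zero length. Its part where $\tau_a\circ h^{-1}$ is pointwise Lipschitz has a null image. The rest is mapped into the null set of times at which the orbit of $w_a$ is not good. So $\tau_a\circ\zeta$ maps null sets to null sets.

On each set $\{t:\varphi_tx\in E_s\}$ we have $\zeta(t)=\varphi_{t+s\Delta t}x$. There $\tau_a\circ\zeta$ agrees with a smooth function whose derivative is bounded by a constant $C$ independent of $s$. These sets are disjoint and cover almost all times. By continuity,
$$|\tau_a(\zeta(t))-\tau_a(\zeta(t'))|\le\operatorname{Leb}\,\tau_a(\zeta([t,t']))\le C|t-t'|.$$

Thus $\zeta$ is locally Lipschitz. At almost every density point of the above sets it satisfies $\dot\zeta=V(\zeta)$, so it is an orbit of the flow. It meets $t\mapsto\varphi_{t+s\Delta t}x$ at some time for some $s$, and therefore equals it at all times. Since the orbit of $x$ is dense, $\Phi=f^s$. ∎

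### C. Recovery of the order and of phase coherence

*Proof of Theorem 1(b).* Along the subsequence, (12) and Lemma 6 give uniform convergence to $f^s$.

Fix $s'\ne s$. Indices with $\sigma_N(i)=i+s'$ satisfy $|f^{s'}x_i-f^sx_i|\to0$. They form a vanishing fraction, because the periodic points are null. With (8), this gives $\sigma_N(i)=i+s$ for all but $o(N)$ indices. Taking $\eta=1/2$ in (8) bounds $|s|$.

Every subsequence has a further subsequence of this kind. So the statement holds with $s_N$ equal, for large $N$, to the most frequent value of $\sigma_N(i)-i$. ∎

*Proof of Theorem 1(c).* Among the successor maps of $M$-models, select any maximizer of
$$Q(\sigma)=\min_{\sigma'}\ \max_{k\ne0}\ \frac{\#\{v:\sigma'(v)=\sigma^k(v)\}}{|k|\,N},$$
where $\sigma'$ also ranges over the $M$-models.

By (b), the true order has $Q\ge(1-o(1))/S$. Now suppose that $|s_N|\ge2$, and take the true order as $\sigma'$. The term with any fixed $k$ tends to zero, and every term is at most $1/|k|$. Hence $Q\to0$, and such models are eventually not selected. ∎

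*Proof of Theorem 2(a).* Suppose that $\kappa(\mathcal G_N)>\gamma_0>0$ along a subsequence. The models that achieve this have constants below $1/\gamma_0$. After enlarging $M$, Secs. VI A and VI B apply to them.

Extend the numbers $Z_v$ to uniformly Lipschitz functions on the box, pass to a limit, and compose with $h$. This gives a continuous $Z:\Lambda\to\mathbb C$ with
$$\operatorname{Im}\big(\overline{Z(x)}\,Z(f^sx)\big)\ge\gamma_0\qquad(x\in\Lambda).$$

In particular $Z$ has no zeros. Let $D(x,t)$ be the continuous increment of $\arg Z$ along the orbit of $x$ during time $t$, and put $t_*=|s|\Delta t$. The function $D(\cdot,t_*)$ never vanishes. Since $\Lambda$ is connected it has constant sign, which we make positive by conjugating $Z$ if necessary.

Following Schwartzman [11], average along the flow:
$$\theta(x)=\arg Z(x)+\frac1{t_*}\int_0^{t_*}D(x,t)\,dt .$$
This is a continuous phase, and its derivative along the flow is $D(x,t_*)/t_*>0$. So the flow is PC, a contradiction. ∎

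*Proof of Theorem 2(b).* For a resolved phase, $\sin(\theta(fx)-\theta(x))$ has a positive minimum on $\Lambda$. Approximate $e^{i\theta}$ uniformly by a Lipschitz function, and multiply it by a small constant. This gives $Z$ with $|Z|\le1$, Lipschitz constant at most $1/\max I$, and $\operatorname{Im}(\overline{Z(x)}Z(fx))\ge\gamma>0$. Use $Z_i=Z(x_i)$ in the true model of Theorem 1(a). ∎

## VII. Examples

### A. Mixing flows

A mixing SRB flow with exponents $(+,0,-)$ is Bernoulli [19], so $f$ is ergodic and has a trivial Pinsker algebra. By Theorem B of [14], every measurable union of unstable manifolds then has measure zero or one.

Apply this to the unstable manifolds that miss a given open set meeting $\Lambda$. It follows that almost every $W^u(x)$ is dense in $\Lambda$. Since $\Lambda$ lies on no sphere, (H2) holds.

### B. Coherent and noncoherent attractors

If $\Lambda$ contains an equilibrium, no phase can increase there, and the flow is NPC. The classical Lorenz attractor contains an equilibrium and carries a mixing SRB measure [20,21]. Theorems 1 and 2(a) therefore apply to it unconditionally.

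For a PC example, suspend a Plykin attractor in a solid torus in $\mathbb R^3$. After a small perturbation it is stably mixing [22], so the vector field can be taken to be polynomial. The angle around the torus is a phase, and Theorem 2(b) applies for small $\Delta t$.

For the Rössler system at the parameters of [1], we assume (H1) and (H2) and do not prove them. Under this assumption, $\kappa$ stays positive when a planar projection of the attractor winds monotonically around a point and the sampling resolves the rotation. It tends to zero when the attractor contains the saddle-focus, whose influence on RN measures was emphasized in [1]. A funnel attractor that avoids the equilibrium may still have a phase that is hidden in the usual projection. In that case it is PC in the present sense.

## VIII. Conclusions

The statistical discrimination of [1] can be replaced by an exact asymptotic criterion that uses only the recurrence network. For the flows considered here, the graph also determines almost all temporal successors, up to reversal. The proof rests on two facts. Neighborhoods resolve states to within $(\log N)^4/N$, and at this accuracy a smooth rule linking temporally distant states would contradict the entropy of the orbit.

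The results have limits. They concern noise-free states in three dimensions and the Euclidean norm, whereas [1] uses the maximum norm and also treats a delay equation. They provide no convergence rate. The index $\kappa$ is defined by an optimization over models for which we have no efficient algorithm, and we report no numerical tests. Finding an efficiently computable index with the same dichotomy remains open.
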